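\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\usepackage[margin=2.7cm]{geometry}
\setlist[enumerate]{label=\normalfont(\roman*), ref=\roman*}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\conv}{conv}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
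\newcommand{\cY}{\mathcal{Y}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}

\begin{document}
\title[Smoothing Cracked Toric Fano Varieties]{Slab Divisors and Smoothings of Cracked Toric Fano Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prince conjectured that the toric Fano variety of a cracked polytope is smoothable if its slab divisors are basepoint free. We prove this, in all dimensions and without a scaffolding, when the shape is a product of projective spaces. We show that it is false for every other tower of projective bundles, and prove a corrected version for all towers. For polytopes cracked along a hyperplane we give a necessary and sufficient condition for smoothability.
\end{abstract}
\maketitle

%----------------------------------------------------------------------
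\section{Introduction}
%----------------------------------------------------------------------

Suppose that a toric Fano variety degenerates to a union of smooth toric varieties. We ask: \emph{when does positivity along the double locus of this union force the original variety to be smoothable?}

Let $P \subset N_\RR$ be a reflexive polytope, and let $X_P$ be the toric variety of its spanning fan. Let $\Sigma$ be a complete fan in $M_\RR$, whose minimal cone may be a non-zero subspace. We assume that its quotient $\bar\Sigma$ by this subspace defines a smooth projective toric variety $Z$, the \emph{shape}. Following Prince~\cite{Pr}, the polar polytope $P^\circ$ is \emph{cracked along} $\Sigma$ if it meets each maximal cone in a polytope with unimodular tangent cones. Its intersections with the codimension one cones are the \emph{slabs}. The toric variety $X_\fs$ of a slab $\fs$ carries an effective \emph{slab divisor} $D_\fs$, which records the bending of $\partial P^\circ$ along $\fs$; see Definition~\ref{dfn:slab}.

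Prince \cite[Theorem~1.2]{Pr} smooths $X_P$ under three hypotheses. The shape is a product of projective spaces. The polytope $P$ has a \emph{full scaffolding} $S$, so that Laurent inversion~\cite{CKP} presents $X_P$ as a complete intersection in a toric variety $Y_S$. Finally, those sections of $\cO(D_\fs)$ which extend to $Y_S$ have no common zero. He conjectured that much less is needed.

\begin{conjecture}[{\cite[Conjecture~5.11]{Pr}}]
\label{con:prince}
If $P^\circ$ is cracked along $\Sigma$ and all slab divisors are basepoint free, then $X_P$ is smoothable.
\end{conjecture}

In \S\ref{sec:cracked} and \S\ref{sec:vanishing} we study the degeneration $X_0$ of $X_P$ determined by $\Sigma$. We use it in \S\ref{sec:towers} to prove our first result. A \emph{tower} is a toric variety obtained from a point by repeatedly projectivising sums of line bundles. For these shapes we introduce a \emph{corrected slab divisor} $D'_\fs$, see Definition~\ref{dfn:corrected}. It equals $D_\fs$ when $Z$ is a product of projective spaces.

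\begin{thm}
\label{thm:smoothing}
Let $P^\circ$ be cracked along $\Sigma$. Assume that $Z$ is a tower and that every $D'_\fs$ is basepoint free.
\begin{enumerate}
\item\label{it:smooth} The variety $X_P$ has unobstructed deformations and is smoothable.
\item\label{it:pair} The pair formed by $X_P$ and its toric boundary deforms to a smooth Fano variety with a normal crossings anti-canonical divisor. If $P$ has a full scaffolding with shape $Z$, the divisor can be taken to be simple normal crossings.
\end{enumerate}
In particular, Conjecture~\ref{con:prince} holds when $Z$ is a product of projective spaces.
\end{thm}

Some restriction on the shape is needed, since a very fine fan makes the hypothesis of the conjecture automatic (Remark~\ref{rem:fine}). One might still expect the conjecture to hold for towers, which also yield complete intersections; compare \cite[Remark~5.2]{Pr}. In \S\ref{sec:transverse} we show that it does not. Call $Z$ \emph{transverse} if it is the shape of a cracked polytope whose slab divisors are all zero.

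\begin{thm}
\label{thm:shapes}
Let $Z$ be transverse. Conjecture~\ref{con:prince} holds for all cracked polytopes with shape $Z$ if and only if $Z$ is a product of projective spaces. The following shapes are transverse:
\begin{enumerate}
\item\label{it:tower} all towers;
\item\label{it:surface} all surfaces which are the shape of at least one cracked polytope;
\item\label{it:unimodular} all $Z$ such that every linearly independent set of primitive normals to codimension one cones of $\bar\Sigma$ extends to a lattice basis.
\end{enumerate}
\end{thm}

The counterexamples in this theorem have large dimension. In \S\ref{sec:examples} we give one with shape $\FF_2$ in each dimension $n \geq 3$, and there are none for $n \leq 2$. We do not decide the conjecture shape by shape for non-transverse $Z$ of dimension at least three.

For the simplest shape the question of smoothability has a complete answer, proved in \S\ref{sec:hyperplane}.

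\begin{thm}
\label{thm:hyperplane}
Let $P^\circ$ be cracked with shape $\PP^1$, and let $\fs$ be its slab. Then $X_P$ is smoothable if and only if a general member of $|D_\fs|$ is smooth (possibly empty).
\end{thm}

Our methods draw on several earlier works. The idea of studying a toric Fano variety through an unobstructed reducible degeneration is due to Christophersen--Ilten~\cite{CI}, who use Stanley--Reisner schemes. Tziolas~\cite{Tz1} showed that a local complete intersection is formally smoothable if its sheaf $\cT^1$ is globally generated and its obstruction spaces vanish. He treated normal crossings Fano varieties in \cite{Tz2}, building on Friedman~\cite{Fr}; see also Felten--Filip--Ruddat~\cite{FFR} for toroidal crossing spaces. Our $X_0$ is locally a product of normal crossings varieties. We prove the required vanishing for it, and run a version of Tziolas' argument which keeps track of the boundary.

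In dimension three, Corti--Hacking--Petracci~\cite{CHP} smooth $X_P$ by a different method, starting from Minkowski decompositions of the facets of $P$. In the other direction, Petracci~\cite{Pe} found a global obstruction to smoothing, which we use in \S\ref{sec:examples}.

\subsection*{Conventions}
The ground field $\kk$ is algebraically closed of characteristic zero. The lattices $M$ and $N$ are dual of rank $n$, and $P^\circ = \{m : \langle u,m\rangle \geq -1 \text{ for all } u \in P\}$. The linear span of a cone $C$ is $\langle C\rangle$, and a \emph{wall} is a cone of codimension one. A \emph{smoothing} of $X$ is a flat projective $\kk[[t]]$-scheme with special fibre $X$ and smooth generic fibre. A sheaf is \emph{acyclic} if its higher cohomology vanishes. Recall that a line bundle on a projective toric variety is basepoint free exactly when it is nef.

%----------------------------------------------------------------------
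\section{Cracked polytopes and their degenerations}
\label{sec:cracked}
%----------------------------------------------------------------------

In this section the shape is arbitrary. Let $\Delta := P^\circ$ be cracked along $\Sigma$. Choose a splitting $M = \bar M \oplus M_U$, where $M_U$ is the lattice of the minimal cone, and let $N = \bar N \oplus N_U$ be the dual splitting. Let $v_\rho \in \bar M$, for $\rho \in \Sigma(1)$, be the primitive ray generators of $\bar\Sigma$. Write $C(1)$ for the set of rays of a cone $C \in \Sigma$, and $C_p$ for the smallest cone containing a point $p$. Let $\psi_\rho$ be the function which is linear on each cone, is $1$ at $v_\rho$, and vanishes on $M_U$ and at the other ray generators.

Put $\Delta_C := \Delta \cap C$. This polytope has an \emph{inner} facet $\{\psi_\rho = 0\}$ for each $\rho \in C(1)$. Its remaining facets lie in $\partial\Delta$, and we call them \emph{outer}. If $C$ is maximal, the primitive inward normals to the outer facets are vertices of $P$. All facets lie at integral height and the normals at a vertex form a basis, so every $\Delta_C$ is a smooth lattice polytope. We write $X_C$ for its toric variety, $E_\rho \subset X_C$ for the inner divisors, and $D_\tau$ for the divisor of an outer facet $\tau$.

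\begin{dfn}
\label{dfn:slab}
Let $\sigma = C_+ \cap C_-$ be a wall and $\fs := \Delta_\sigma$. An outer facet $\tau$ of $\fs$ lies in a unique outer facet of $\Delta_{C_\pm}$, with normal $u_\pm$. Let $a_\tau \geq 0$ be the lattice length of $[u_+,u_-]$. The \emph{slab divisor} on $X_\fs := X_\sigma$ is $D_\fs := \sum_\tau a_\tau D_\tau$.
\end{dfn}

If $u_+ \neq u_-$, then $[u_+,u_-]$ is the edge of $P$ dual to the smallest face of $\Delta$ containing $\tau$. Thus this is \cite[Definition~5.6]{Pr}, with the understanding, needed for \cite[Lemma~5.8]{Pr}, that $\tau$ need not be the whole of that face. Let $\rho_\pm$ be the ray of $C_\pm$ outside $\sigma$, and define integers $c_\rho$ by
\begin{equation}
\label{eq:wall}
v_{\rho_+} + v_{\rho_-} + \sum_{\rho \in \sigma(1)} c_\rho v_\rho = 0.
\end{equation}

We call the faces of the $\Delta_C$ \emph{cells}, and their vertices \emph{nodes}. Fix a node $v$ and put $k := \dim C_v$. Let $f_1,\ldots,f_k$ be the primitive edge vectors of $\Delta_{C_v}$ at $v$. If $\rho \notin C_v(1)$ and $C_v + \rho \in \Sigma$, then $\Delta_{C_v+\rho}$ has one further primitive edge vector $b_\rho$ at $v$. By smoothness $b_\rho \equiv v_\rho$ modulo $\langle C_v\rangle$. For every cone $C \ni v$, the tangent cone of $\Delta_C$ at $v$ is generated by the basis
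\[
\{f_1,\ldots,f_k\} \cup \{b_\rho : \rho \in C(1)\setminus C_v(1)\}
\]
of $M \cap \langle C\rangle$. As the outer facets have height $-1$, we have $-v = f_1 + \cdots + f_k$.

\begin{lem}
\label{lem:wall}
Let $v$ be a vertex of the slab $\fs = \Delta_\sigma$, and let $\tau_j$ be the facet of $\fs$ through $v$ which is not parallel to $f_j$. Then
\[
b_{\rho_+} + b_{\rho_-} = \sum_{j=1}^k a_{\tau_j} f_j - \sum_{\rho \in \sigma(1)\setminus C_v(1)} c_\rho b_\rho.
\]
\end{lem}
\begin{proof}
The two sides agree modulo $\langle C_v\rangle$ by \eqref{eq:wall}, so only the coefficient of $f_j$ is in question. The normal $u_\pm$ attached to $\tau_j$ is dual to $f_j$ in the basis given by $C_\pm$. Hence this coefficient is $\langle u_+, b_{\rho_-}\rangle = \langle u_+ - u_-, b_{\rho_-}\rangle$, which is non-negative by convexity of $\Delta$. Since $u_+ - u_-$ vanishes on $\sigma$, and $b_{\rho_-}$ generates $M/(M \cap \langle\sigma\rangle)$, it equals $a_{\tau_j}$.
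\end{proof}

Fix an integral strictly convex piecewise linear function $\varphi$ on $\Sigma$. Thus $\sum \varphi(m_i) \geq \varphi(\sum m_i)$, with equality exactly when the $m_i$ lie in a common cone. Consider the graded $\kk[t]$-algebra with basis $\chi^{(m,d)}$, for $d \geq 0$ and $m \in d\Delta \cap M$, and product
\begin{equation}
\label{eq:mumford}
\chi^{(m,d)}\chi^{(m',d')} = t^{\varphi(m)+\varphi(m')-\varphi(m+m')}\chi^{(m+m',d+d')}.
\end{equation}
Its $\Proj$ is the Mumford degeneration $\cX \to \mathbb{A}^1$. The sections $\chi^{(v,1)}$, for $v$ a node, have no common zero, so $\cO(1)$ is an ample line bundle. Over $t \neq 0$ the family is trivial with fibre $X_P$, and $\chi^{(0,1)}$ cuts out the toric boundary $\partial X_P$. The central fibre is $X_0 = \bigcup_C X_C$. For a subfan $\Lambda \subseteq \Sigma$ we let $X_\Lambda$ be the reduced union of the $X_C$ with $C \in \Lambda$.

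The chart $\chi^{(v,1)} \neq 0$ of $X_0$ has co-ordinates $y_j := \chi^{(v+f_j,1)}/\chi^{(v,1)}$ and $x_\rho := \chi^{(v+b_\rho,1)}/\chi^{(v,1)}$. By the description of the tangent cones, it is
\begin{equation}
\label{eq:chart}
U_v = \Spec \kk[y_j, x_\rho]\Big/\Big(\prod_{\rho \in J}x_\rho : J \cup C_v(1) \text{ is not the set of rays of a cone}\Big).
\end{equation}
Each $X_C$ with $v \in C$ meets $U_v$ in a co-ordinate subspace, and the other $X_C$ miss $U_v$. The divisor of $\chi^{(0,1)}$ has local equation $y_1\cdots y_k$, on $X_0$ and on $\cX$. We call the Cartier divisors $\{y_j = 0\}$ its \emph{branches}.

The branches agree on overlaps up to order. Indeed, if $U_v \cap U_{v'} \neq \varnothing$, there is a smallest cell $F$ containing $v$ and $v'$, and monomials with exponent parallel to $F$ are units on the overlap. The $f_j$ not parallel to $F$ correspond to the cells of dimension $\dim F+1$ which contain $F$ and lie in the smallest cone containing $F$. The vectors at $v$ and $v'$ corresponding to the same cell differ by a vector parallel to $F$. These monomial identities each take place in one cone, so they also hold on $\cX$ along $X_0$. In particular there is a coherent sheaf $\cN$ on $X_0$ which is locally the direct sum of the normal sheaves of the branches.

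%----------------------------------------------------------------------
\section{A vanishing theorem}
\label{sec:vanishing}
%----------------------------------------------------------------------

We use Demazure vanishing in the following form \cite[Theorem~9.3.5]{CLS}: if $D$ is a nef invariant $\QQ$-divisor on a projective toric variety, then $\cO(\lfloor D\rfloor)$ is acyclic.

\begin{pro}
\label{pro:vanishing}
For any subfan $\Lambda$, every nef line bundle on $X_\Lambda$ is acyclic and globally generated. The sheaf $\cN$ is acyclic.
\end{pro}
\begin{proof}
Let $\cF$ be one of these sheaves, with $\Lambda = \Sigma$ in the case of $\cN$. Fix $C \in \Lambda$ and let $E_C := \sum_{\rho \in C(1)} E_\rho$. We first show that $\cF|_{X_C}(-E_C)$ is acyclic.

Suppose that $L := \cF|_{X_C}$ is a nef line bundle. Then $L(-E_C)$ has the acyclic resolution
\[
L \to \bigoplus_\rho L|_{E_\rho} \to \bigoplus_{\rho<\rho'} L|_{E_\rho \cap E_{\rho'}} \to \cdots.
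\]
All the intersections are non-empty, since every inner facet contains the origin. Linearise $L$ and split the complex of global sections into weight spaces. As $L$ is nef, its sections surject onto those of each stratum, so only weights of $H^0(L)$ occur. An eigensection is non-zero on $\bigcap_{\rho \in J}E_\rho$ exactly when it is non-zero on every $E_\rho$ with $\rho \in J$. Each weight space is therefore the augmented cochain complex of a possibly empty simplex, and is exact beyond its first term.

Suppose that $\cF = \cN$. Then $\cF|_{X_C} = \bigoplus_\tau \cO_{D_\tau}(D_\tau)$, summed over outer facets, and it suffices to show that $\cO(-E_C)$ and $\cO(D_\tau - E_C)$ are acyclic. The divisor $A := \sum_\tau D_\tau$ is ample, with polytope $\Delta_C$. Both $-E_C$ and $D_\tau - E_C$ have the form $A - A'$ with $A'$ a reduced invariant divisor. As $A - A' = \lfloor A - \epsilon A'\rfloor$ for small $\epsilon > 0$, Demazure vanishing applies.

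Now let $\Lambda' \subset \Lambda$ be a subfan, possibly empty, which contains all proper faces of $C$ but not $C$. By \eqref{eq:chart} there is an exact sequence
\[
0 \to \cO_{X_C}(-E_C) \to \cO_{X_{\Lambda' \cup \{C\}}} \to \cO_{X_{\Lambda'}} \to 0.
\]
It stays exact after tensoring with $\cF$; for $\cN$ this is because no $y_j$ is a zero divisor on $X_{\Lambda'}$. Adding cones one at a time, we see that the kernel of $\cF \to \cF|_{X_{\Lambda'}}$ is acyclic for every subfan $\Lambda' \subseteq \Lambda$. The case $\Lambda' = \varnothing$ shows that $\cF$ is acyclic. Taking for $\Lambda'$ the faces of one cone $C$ shows that every section of $\cF|_{X_C}$ extends to $X_\Lambda$. This gives global generation for nef line bundles.
\end{proof}

In particular $\cO_{X_0}(d)$ is acyclic for all $d \geq 0$. By flatness $h^0(\cO_{X_0}(d)) = |d\Delta \cap M|$, so the linearly independent sections $\chi^{(m,d)}$ form a basis.

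Let $R$ be the hull of the deformation functor of $X_0$. Since $H^2(\cO_{X_0}) = 0$, the bundle $\cO(1)$ lifts to the formal semi-universal family. By Grothendieck's existence theorem this family comes from a flat projective morphism $\cY \to \Spec R$.

\begin{lem}
\label{lem:transfer}
Assume that $R$ is a power series ring. Then $X_P$ has unobstructed deformations, and it is smoothable if and only if the generic fibre of $\cY$ is smooth.
\end{lem}
\begin{proof}
Embed $\cX$ in a projective space over $\mathbb{A}^1$ by $\cO(d)$, with $d \gg 0$. On both $X_0$ and $X_P$ we have $H^1(\cO(d)) = H^2(\cO) = 0$. By the Euler sequence, the map from embedded to abstract deformations is smooth for each of them. Hence $[X_0]$ has a smooth irreducible open neighbourhood $H$ in the Hilbert scheme. It contains a point $[\cX_t]$ with $t \neq 0$, so $X_P$ is unobstructed.

Every smoothing of $X_P$ can be embedded, and is then induced from $H$. Conversely, $[\cX_t]$ can be joined to a general point of $H$ by an irreducible curve. So $X_P$ is smoothable if and only if the generic fibre over $H$ is smooth. Finally, the completed local ring of $H$ at $[X_0]$ is a power series ring over $R$, and the family over it is the pullback of $\cY$.
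\end{proof}

%----------------------------------------------------------------------
\section{Smoothing without a scaffolding}
\label{sec:towers}
%----------------------------------------------------------------------

We now assume that $Z$ is a tower. The stages of the tower partition $\Sigma(1)$ into sets $I_1,\ldots,I_r$, and a set of rays spans a cone exactly when it contains no $I_i$. A wall omits two rays from one set $I_i$, and one ray from each of the others. We call $i$ the \emph{type} of the wall and of its slab.

\begin{dfn}
\label{dfn:corrected}
Let $\fs = \Delta_\sigma$ be a slab of type $i$. With $c_\rho$ as in \eqref{eq:wall}, its \emph{corrected slab divisor} is
\[
D'_\fs := D_\fs + \sum_{\rho \in \sigma(1) \cap I_i} E_\rho - \sum_{\rho \in \sigma(1)} c_\rho E_\rho.
\]
\end{dfn}

For a product of projective spaces \eqref{eq:wall} reads $\sum_{\rho \in I_i} v_\rho = 0$, and so $D'_\fs = D_\fs$.

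For a node $v$, put $I_i(v) := I_i \setminus C_v(1)$. The variables $x_\rho$ on $U_v$ are indexed by the union of those $I_i(v)$ which have at least two elements. For each such $i$ there is one equation
\[
g_i := \prod_{\rho \in I_i(v)} x_\rho = 0.
\]
These equations involve disjoint sets of variables, so $X_0$ is a reduced local complete intersection. Let $\Theta$ be its tangent sheaf, and let $\cT^1 := \mathcal{E}xt^1(\Omega_{X_0},\cO_{X_0})$.

\begin{lem}
\label{lem:tangent}
The sheaf $\Theta$ is acyclic.
\end{lem}
\begin{proof}
Let $\delta$ be a derivation on $U_v$ and let $x_\rho$ divide $g_i$. Restricting the equation $\delta(g_i) = 0$ to the components on which $x_\rho$ vanishes shows that $\delta(x_\rho) \in (x_\rho)$. Hence
\[
\Theta|_{U_v} = \bigoplus_j \cO\cdot\partial_{y_j} \oplus \bigoplus_\rho \cO\cdot x_\rho\partial_{x_\rho}.
\]
The natural map $\Theta \to \cN$ is therefore surjective. Its kernel $\Theta'$ has the same description, with $y_j\partial_{y_j}$ in place of $\partial_{y_j}$. Let $X^\rho$ be the union of the $X_C$ with $\rho \in C(1)$. The annihilator of $x_\rho\partial_{x_\rho}$ is the ideal of $X^\rho$.

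An integral piecewise linear function $\psi$ on $\Sigma$ defines a global section $\delta_\psi$ of $\Theta'$, by $\chi^{(m,d)} \mapsto \psi(m)\chi^{(m,d)}$. Consider these sections on $U_v$. For $\rho \notin C_v(1)$, the derivation $\delta_{\psi_\rho}$ is $x_\rho\partial_{x_\rho}$ if $X^\rho$ meets $U_v$, and is zero otherwise. For $\rho \in C_v(1)$ we have $U_v \subseteq X^\rho$. These $\psi_\rho$, together with a basis of $N_U$, restrict to a basis of the linear forms on $C_v$. Their derivations thus form a basis of $\bigoplus_j \cO\cdot y_j\partial_{y_j}$ modulo the $x_\rho\partial_{x_\rho}$. It follows that
\[
\Theta' \cong (N_U \otimes \cO_{X_0}) \oplus \bigoplus_{\rho \in \Sigma(1)} \cO_{X^\rho}.
\]
Both $\Theta'$ and $\cN$ are acyclic by Proposition~\ref{pro:vanishing}.
\end{proof}

The tangent and obstruction spaces for deformations of $X_0$ are $T^q := \Ext^q(\Omega_{X_0},\cO_{X_0})$ for $q = 1,2$; see \cite[Theorem~2.4.1 and Proposition~2.4.8]{Se}. Lemma~\ref{lem:tangent} and the local-to-global spectral sequence give
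\begin{equation}
\label{eq:T}
T^1 \cong H^0(\cT^1), \qquad T^2 \cong H^1(\cT^1).
\end{equation}

\begin{lem}
\label{lem:T1}
Let $W_i$ be the union of the $X_\fs$ of type $i$. Then $\cT^1 = \bigoplus_i \cT_i$, where $\cT_i$ is a line bundle on $W_i$, and $\cT_i|_{X_\fs} \cong \cO(D'_\fs)$ for each slab $\fs$ of type $i$.
\end{lem}
\begin{proof}
Let $\varepsilon_i$ be the basis of the normal module of $U_v$ dual to the $g_i$. Then
\[
\cT^1|_{U_v} = \bigoplus_i \cO/\big(g_i/x_\rho : \rho \in I_i(v)\big)\cdot \varepsilon_i,
\]
and the $i$th ideal is that of $W_i$. The $W_i$ are reduced of pure dimension $n-1$ and share no components. So the $i$th summand is the subsheaf of sections supported on $W_i$, and the summands glue.

The dense torus of $X_P$ acts on $X_0$, and $\varepsilon_i$ has weight $-\beta_v$, where $\beta_v := \sum_{\rho \in I_i(v)} b_\rho$. Let $v$ be a vertex of a slab $\fs$ of type $i$. By Lemma~\ref{lem:wall}, the character with exponent $\beta_v$ is a local equation for $D'_\fs$ on $X_\fs \cap U_v$. Thus the equivariant line bundles $\cT_i|_{X_\fs}$ and $\cO(D'_\fs)$ have generators of the same weight on each toric chart, and are isomorphic.
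\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smoothing} (\ref{it:smooth})]
By Lemma~\ref{lem:T1} and Proposition~\ref{pro:vanishing}, $\cT^1$ is acyclic and globally generated. By \eqref{eq:T}, $R$ is a power series ring and $T^1$ generates $\cT^1$.

The completion of $\cX$ at $t = 0$ is induced by a map $R \to \kk[[t]]$. Extend it to a surjection $R' := R[[t]] \to \kk[[t]]$. Let $\fm$ be the maximal ideal of $R'$, and let $\cY'$ be the pullback of $\cY$ to $R'$. We lift the branches to $\cY'$ order by order, as locally defined relative Cartier divisors which agree on overlaps and restrict to the branches on $\cX$. Given a lift modulo $\fm^q$, the local lifts modulo $\fm^{q+1}$ form a torsor under $\cN \otimes \fm^q/\fm^{q+1}$. As $H^1(\cN) = 0$, a global lift exists. As $\fm^q/\fm^{q+1}$ surjects onto $(t^q)/(t^{q+1})$, we can adjust it by a global section so that it restricts correctly to $\cX$. The sum of the lifted branches algebraises to a relative Cartier divisor $\cD \subset \cY'$.

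Let $p \in U_v$ be a closed point. Lift the co-ordinates on $U_v$ so that the $y_j$ define the lifted branches. The completed local ring of $\cY'$ at $p$ is the quotient of $R'[[x - x(p), y - y(p)]]$ by elements
\[
G_i \equiv g_i + \sum_a t_a h_{ia}(x,y) \pmod{\fm^2}.
\]
Here the $t_a$ are parameters of $R'$, and the Kodaira--Spencer classes $\sum_i h_{ia}\varepsilon_i$ generate $\cT^1$ at $p$. If $p \notin W_i$, then $dg_i(p) \neq 0$, and these differentials involve disjoint sets of the variables $x_\rho$. For the indices with $p \in W_i$ we have $dg_i(p) = 0$, and the rows $(h_{ia}(p))_a$ are linearly independent. Therefore the $dG_i$ and the $dy_j$ are linearly independent at $p$.

So $\cY'$ is regular at $p$, and the branches through $p$ are cut out by part of a regular system of parameters of the completed local ring. The scheme $\cY'$ is excellent and all its closed points lie in $X_0$. Hence it is regular and $\cD$ has normal crossings. In characteristic zero it follows that the generic fibre of $\cY'$, and so that of $\cY$, is smooth. Now apply Lemma~\ref{lem:transfer}.
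\end{proof}

We recall the notion of full scaffolding from \cite[Definitions~2.10, 3.1 and~4.1]{Pr}. A scaffolding presents $P$ as the convex hull of \emph{struts}, which are translates of polytopes of nef divisors on $Z$, in such a way that each vertex of $P$ lies in exactly one strut. A face of $P$ is \emph{vertical} if, for each vertex $v$ of the dual face, its points all restrict to the same linear form on $\langle C_v\rangle$. The scaffolding is \emph{full} if every vertical face lies in a strut.

\begin{proof}[Proof of Theorem~\ref{thm:smoothing} (\ref{it:pair})]
Embed $(\cY',\cD)$ by the complete linear system of a large multiple of $\cD$. Let $V$ be the closure of the image of $\Spec R'$ in the flag Hilbert scheme. It is irreducible, and its general point is a smooth variety with a normal crossings divisor. The image of $\Spec \kk((t))$ lies in the orbit of $(X_P,\partial X_P)$ under the projective linear group. This orbit is locally closed, so it meets $V$ in a $\kk$-point. A curve in $V$ through this point and a general point gives a deformation of $(X_P,\partial X_P)$ to a normal crossings pair. The divisor remains ample, and it remains anti-canonical because $H^1(\cO_{X_P}) = 0$.

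Now suppose that $P$ has a full scaffolding. Each edge $[u_+,u_-]$ in Definition~\ref{dfn:slab} is vertical. Indeed, its dual face $F$ is a connected union of cells on which $u_+ - u_-$ vanishes. This form vanishes on $C_v$ for the vertices $v$ of $\tau$. For a one-dimensional cell $[v,v']$ we have $\langle C_{v'}\rangle \subseteq \langle C_v\rangle + \RR(v'-v)$, so the vanishing propagates to all nodes in $F$. Thus $u_+$ and $u_-$ lie in the same strut.

A branch on $U_v$ determines an outer facet of $\Delta_C$ for each maximal cone $C \ni v$. These cones are connected through walls containing $v$, so the normals to these facets lie in one strut. We label the branch by that strut. The normal to an outer facet of $\Delta_C$ minimises over $P$ some linear form in the interior of $C$. On a given strut all such forms have the same unique minimiser. Hence distinct branches on $U_v$ have distinct labels. The lifted branches with a given label therefore glue, and algebraise to a regular divisor on $\cY'$. So $\cD$ is simple normal crossings, as is the divisor at a general point of $V$.
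\end{proof}

%----------------------------------------------------------------------
\section{Polytopes cracked along a hyperplane}
\label{sec:hyperplane}
%----------------------------------------------------------------------

Let $Z = \PP^1$, and make no positivity assumption. Then $X_0$ has two components meeting along $X_\fs$, with local equation $x_+x_- = 0$, and $\cT^1 \cong \cO(D_\fs)$ by Lemma~\ref{lem:T1}. Deformations of Fano varieties with such double points are studied in \cite{Tz2}. In our case a torus action determines the local equations of the semi-universal family exactly.

\begin{proof}[Proof of Theorem~\ref{thm:hyperplane}]
The grading by $\psi_{\rho_+}$ defines an action of $\mathbb{G}_m$ on $X_0$ which fixes $X_\fs$ pointwise. On the charts meeting $X_\fs$, the variable $x_+$ has weight $1$, while $x_-$ and the $y_j$ have weight $0$. By \eqref{eq:T}, both $T^1$ and $T^2$ have pure weight $-1$.

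By Rim's theorem~\cite{Rim}, the action of a linearly reductive group extends to the formal semi-universal family. So $R = \kk[[t_1,\ldots,t_l]]/J$, where the $t_a$ have weight $1$ and $J \subseteq (t_1,\ldots,t_l)^2$ is homogeneous. The obstruction map embeds the dual of $J/(t_1,\ldots,t_l)J$ equivariantly in $T^2$. The weights of this dual are at most $-2$, so $J = 0$. By Lemma~\ref{lem:transfer}, it remains to decide when the generic fibre of $\cY$ is smooth.

On a chart $U_v$ meeting $X_\fs$, lift the co-ordinates and the equation homogeneously. The equation has weight $1$, so it reads $x_+x_- = \sum_a t_a h_a(x_-,y)$. Absorbing the terms divisible by $x_-$ into $x_+$, we obtain
\[
x_+x_- = s, \qquad s := \sum_a t_a s_a(y),
\]
where the $s_a$ are the local expressions of the basis of $T^1 \cong H^0(\cO(D_\fs))$ dual to the $t_a$.

Consider the critical scheme of $\cY \to \Spec R$, defined by the Jacobian ideal. Consider also the subscheme of $X_\fs \times \Spec R$ defined by $s$ and the $\partial s/\partial y_j$. Both are proper over $R$. By the local equation, they have the same closed points and the same completed local rings there, as $R$-algebras. A proper $R$-scheme has empty generic fibre exactly when each of these rings is killed by a non-zero element of $R$. Hence the generic fibre of $\cY$ is smooth if and only if the divisor $\{s = 0\}$ is smooth over the fraction field of $R$. As the $t_a$ are algebraically independent, this says that a general member of $|D_\fs|$ is smooth.
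\end{proof}

%----------------------------------------------------------------------
\section{Transverse shapes}
\label{sec:transverse}
%----------------------------------------------------------------------

In this section we prove Theorem~\ref{thm:shapes}. The counterexamples are obtained by spreading the degeneration \eqref{eq:mumford} over a product of large projective spaces. We twist it so that every deformation preserves the $M$-grading. As in the Babylonian tower theorem of Barth--Van de Ven~\cite{BV}, we then use the fact that a bounded number of forms on a large projective space have a common zero.

\begin{pro}
\label{pro:counterexample}
Let $Z$ be transverse and not a product of projective spaces. There is a cracked polytope with shape $Z$ and basepoint free slab divisors whose toric variety is not smoothable.
\end{pro}
\begin{proof}
\emph{Step 1: the polytope.}
Let $\Delta$ be cracked along $\Sigma$, with shape $Z$ and zero slab divisors. Put $\varphi_0 := \varphi$, let $\varphi_1,\ldots,\varphi_n$ be a basis of $N$, and put $\varphi_{n+1} := -\varphi_1 - \cdots - \varphi_n$. Let $G$ be a finite set of pairs $(m,d)$, with $m \in d\Delta \cap M$, which contains generators of the monoid $\{(m,d) : m \in d\Delta_C \cap M\}$ for every $C$. Choose an integer $e \geq 2^{|G|}$ such that all $\varphi_\alpha \leq e$ on $\Delta$. Define
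\[
\Delta' := \Big\{(m,z) \in \Delta \times (\RR^e)^{n+2} : z_{\alpha j} \geq -1,\ \ \varphi_\alpha(m) + \sum_{j=1}^e z_{\alpha j} \leq 1 \ \text{ for all } \alpha, j\Big\},
\]
and let $\Sigma'$ be the preimage of $\Sigma$. It has shape $Z$.

The fibre of $\Delta'$ over any point of $\Delta$ is a product of simplices of positive size. So the piece over a cone $C$ is combinatorially the product of $\Delta_C$ with $n+2$ simplices. At each vertex its facet normals form a block triangular matrix with unimodular diagonal blocks. Hence the pieces are smooth lattice polytopes. All facets of $\Delta'$ have height $-1$, so $\Delta'$ is reflexive and cracked along $\Sigma'$.

As the slab divisors of $\Delta$ vanish and $\varphi_1,\ldots,\varphi_{n+1}$ are linear, each slab divisor of $\Delta'$ is a non-negative multiple of the divisor of the facet $\varphi_0(m) + \sum_j z_{0j} = 1$. Restricting normal vectors to the co-ordinates $z_{0j}$ defines a toric morphism from the slab variety to $\PP^e$, and this divisor is the pullback of a hyperplane. So the slab divisors are basepoint free.

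\emph{Step 2: the toric variety.}
Let $B := (\PP^e)^{n+2}$ and $L_m := \cO_B(-\varphi_0(m),\ldots,-\varphi_{n+1}(m))$. Put $\cA_d := \bigoplus_{m \in d\Delta \cap M} L_m$. Make $\cA := \bigoplus_d \cA_d$ an algebra by formula \eqref{eq:mumford}, with $t$ replaced by a homogeneous co-ordinate $w$ on the factor indexed by $0$. Let $\pi \colon X' := \Proj_B \cA \to B$. Locally on $B$ this is a pullback of $\cX$. So $\pi$ is flat and, by \S\ref{sec:vanishing}, $\cO(d)$ is acyclic on its fibres and $\pi_*\cO(d) = \cA_d$ for $d \geq 0$.

The map $X' \to \PP(\cA_1)$ is finite, and $\cA_1 \otimes \omega_B^{-1}$ is a sum of ample line bundles. Hence $\cO(1) \otimes \pi^*\omega_B^{-1}$ is ample. A lattice point $(m,z)$ of $d\Delta'$ gives a monomial in $H^0(L_m \otimes \omega_B^{-d})$. Its exponents on the factor $\alpha$ are the $z_{\alpha j} + d$ and $d - \varphi_\alpha(m) - \sum_j z_{\alpha j}$, the last being the exponent of $w$ when $\alpha = 0$. This identifies the section ring of our ample bundle with the monoid algebra of the cone over $\Delta'$. Thus $X'$ is the toric variety of $\Delta'$.

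\emph{Step 3: deformations remain graded.}
Let $\cX'$ be a flat projective $\kk[[t]]$-scheme with special fibre $X'$. Nef line bundles on $X'$, including $\cO_{X'}$, are acyclic. So all line bundles lift to $\cX'$, and so do the sections of the nef ones. Therefore $\pi$ lifts to a morphism $\Pi \colon \cX' \to B_{\kk[[t]]}$, which is flat by the fibrewise criterion, and $\cO(1)$ lifts to a $\Pi$-ample bundle.

By cohomology and base change, $\Pi_*\cO(d)$ is a vector bundle lifting $\cA_d$. Since $e \geq 2$, every line bundle on $B$ has $H^1 = 0$. So $H^1(\mathcal{E}nd\,\cA_d) = 0$, and we may choose isomorphisms
\[
\Pi_*\cO(d) \cong \bigoplus_{m \in d\Delta \cap M} L_m \otimes_\kk \kk[[t]]
\]
which are the identity modulo $t$. A component $L_m \otimes L_{m'} \to L_{m''}$ of the multiplication is a form of degree $\varphi_\alpha(m+m'-m'')$ on the factor $\alpha \geq 1$. These degrees are all non-negative only if $m'' = m+m'$. So the algebra $\bigoplus_d \Pi_*\cO(d)$ is $M$-graded.

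The product of the summands indexed by $(m_1,d_1),\ldots,(m_q,d_q)$ is then given by a form on the factor $0$, of degree $\sum\varphi(m_i) - \varphi(\sum m_i)$. If the $m_i$ lie in a common cone, it is a constant congruent to $1$ modulo $t$, hence a unit. Otherwise it has positive degree.

Let $K$ be an algebraic closure of $\kk((t))$. Each subset of $G$ whose elements do not lie over a common cone gives a form of positive degree. There are at most $e$ of these, so they have a common zero $b \in B(K)$. Every summand is, up to a unit, a product of summands indexed by elements of $G$ lying over one cone. If $m$ and $m'$ lie in no common cone, the same is true of the elements of $G$ used to express $(m,d)$ and $(m',d')$. The form giving the product of these two summands therefore vanishes at $b$.

\emph{Step 4: the obstruction.}
Let $(\cO_b,\fm_b)$ be the local ring of $B_K$ at $b$. Localise our algebra at $b$, invert a generator of the summand $(0,1)$, and take the part of degree zero. Since $0$ lies in every cone, we obtain a ring
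\[
A = \bigoplus_{m \in M} \cO_b\,\vartheta_m, \qquad \vartheta_m\vartheta_{m'} = \gamma(m,m')\,\vartheta_{m+m'},
\]
where $\gamma(m,m')$ is a unit if $m$ and $m'$ lie in a common cone, and lies in $\fm_b$ otherwise. Suppose that $\cX'$ is a smoothing. Then $A$ is regular.

The ring $A/\fm_bA$ is graded by $\sum_\rho \psi_\rho$. Its part of degree zero is a Laurent polynomial ring with exponents in $M_U$; let $\fp \subset A$ be the prime ideal with this quotient. Its part of degree one is free over $A/\fp$ on the elements $\vartheta_\rho := \vartheta_{v_\rho}$. Hence the $\vartheta_\rho$ are part of a regular system of parameters of $A_\fp$. In particular, none of them divides a product of the others.

Let $I \subseteq \Sigma(1)$ be a primitive collection, that is, a minimal set of rays which spans no cone. Put $m := \sum_{\rho \in I} v_\rho$. Suppose that $m \neq 0$, and choose $\rho' \in C_m(1)$. Then $\vartheta_{\rho'}$ divides $\vartheta_m$, which divides $\prod_{\rho \in I}\vartheta_\rho$. So $\rho' \in I$. The point $m - v_{\rho'}$ lies in $C_m$, and also in the relative interior of the cone with rays $I \setminus \{\rho'\}$. Thus $I \subseteq C_m(1)$, which is absurd. Hence every primitive collection has sum zero.

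If two distinct primitive collections $I$ and $I'$ met, then $I \setminus I'$ and $I' \setminus I$ would span distinct cones and have the same sum. So the primitive collections are disjoint. They cover $\Sigma(1)$, since no ray of a complete fan lies in every maximal cone. Omitting one ray from each collection leaves a basis of $\bar M$, and each omitted generator is minus the sum of the others in its collection. Thus $Z$ is a product of projective spaces, contrary to our assumption.
\end{proof}

It remains to exhibit transverse shapes. Consider a finite system of inequalities $\langle u_\alpha,-\rangle \leq h_\alpha$, with $u_\alpha \in \bar N$ and $h_\alpha \in \QQ_{>0}$, which defines a bounded set $Q \subset \bar M_\RR$. An inequality is \emph{active} at a point if equality holds there. We call the system \emph{transverse to} $\bar\Sigma$ if, for every $p \in Q$, the $u_\alpha$ active at $p$ restrict to part of a basis of the dual of $\bar M \cap \langle C_p\rangle$. Equivalently, they map this lattice onto $\ZZ^a$, where $a$ is the number of active inequalities.

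\begin{lem}
\label{lem:system}
If $\bar\Sigma$ has a transverse system, then $Z$ is transverse.
\end{lem}
\begin{proof}
Rescale so that the $h_\alpha$ are integers greater than $1$. Introduce co-ordinates $z_{\alpha j}$ for $1 \leq j < h_\alpha$, and define $\Delta$ by
\[
z_{\alpha j} \geq -1, \qquad \langle u_\alpha,m\rangle + \sum_j z_{\alpha j} \leq 1.
\]
Let $\Sigma$ be the preimage of $\bar\Sigma$. The slacks of the $h_\alpha$ inequalities in the block $\alpha$ add up to $h_\alpha - \langle u_\alpha,m\rangle$. So $\Delta$ is a polytope projecting onto $Q$.

Let $(p,z) \in \Delta$. If $u_\alpha$ is not active at $p$, then at most $h_\alpha - 1$ inequalities in its block are active, and their $z$-parts are part of a basis. If $u_\alpha$ is active, they are all active, and their normals are related by a unimodular transformation to $u_\alpha$ and the $z_{\alpha j}$. So the inequalities defining $\Delta$ satisfy the transversality condition with respect to $\Sigma$.

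For a maximal cone $C \ni p$, the active normals and the $\psi_\rho|_C$ with $\rho \in C(1) \setminus C_p(1)$ are therefore part of a basis. Hence the $\Delta_C$ are smooth lattice polytopes, and $\Delta$ is reflexive and cracked. Two distinct normals active at a point of a wall cannot agree on that wall, so every $a_\tau$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shapes}]
The equivalence follows from Theorem~\ref{thm:smoothing} and Proposition~\ref{pro:counterexample}. We construct a transverse system in each of the three cases.

(\ref{it:tower}) For $\PP^k$ take $\bar M = \ZZ^{k+1}/\ZZ(1,\ldots,1)$, with rays generated by the standard vectors $v_j$. Use the inequalities $u_j := m_j - m_{j+1} \leq 1$, for $j \in \ZZ/(k+1)$. If $u_j$ is active at $p$, then $p_j$ is not a smallest co-ordinate, so $v_j \in C_p$. As $\sum u_j = 0$, the active indices form a proper subset of the cycle. The matrix $\langle u_j, v_{j'}\rangle$ on this subset is unitriangular in a suitable order, so the system is transverse.

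Now let $Z \to Z'$ be a $\PP^k$-bundle, and suppose that $Z'$ has a transverse system $(u',h')$. There is an exact sequence $0 \to M'' \to \bar M \to M' \to 0$. The cones of $\bar\Sigma$ are sums $C'' + \widetilde{C}'$, where $C''$ is a cone of the fan of $\PP^k$ in $M''_\RR$, and $\widetilde{C}'$ maps isomorphically, with its lattice, to a cone of $Z'$. Extend the $u_j$ to integral forms on $\bar M$. We claim that the system $u_j \leq 1$, $u' \leq \epsilon h'$ is transverse for small rational $\epsilon > 0$.

If not, transversality fails at points $p_\epsilon$ for a sequence $\epsilon \to 0$. These points are bounded. Passing to a subsequence, we may assume that they converge, and that they have the same active inequalities and the same minimal cone $C'' + \widetilde{C}'$. The limit lies in $C''$, and the active $u_j$ are still active there. So these forms are jointly surjective on $M'' \cap \langle C''\rangle$. The active $u'$ vanish on $M''$, and are jointly surjective on the lattice of $\widetilde{C}'$ by transversality at the image of $p_\epsilon/\epsilon$. Thus transversality holds at $p_\epsilon$, a contradiction.

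(\ref{it:surface}) Let $\Delta$ be cracked with shape $Z$, and let $\bar\Delta$ be its image in $\bar M_\RR$. For a ray $\rho$ put $h_\rho := \max\{h : hv_\rho \in \bar\Delta\}$. Choose a node $v$ over $h_\rho v_\rho$ and a maximal cone $C \ni v$. Let $u_1,\ldots,u_k$ be the normals to the outer facets of $\Delta_C$ at $v$, dual to $f_1,\ldots,f_k$. The restriction of $\psi_\rho$ to $C_v$ is the restriction of a form $u_\rho := \sum \lambda_j u_j$ with $\lambda_j \in \ZZ$. We have $\lambda_j \leq 0$, because $v$ maximises $\psi_\rho$ on $\Delta_{C_v}$. So $v$ maximises $u_\rho$ on all of $\Delta$. Thus $u_\rho \in \bar N$ and
\begin{equation}
\label{eq:support}
\langle u_\rho, v_\rho\rangle = 1, \qquad \langle u_\rho, v_{\rho'}\rangle\, h_{\rho'} \leq h_\rho \quad\text{for all } \rho'.
\end{equation}

Fix a small $\epsilon > 0$. Choose rational $\epsilon_\rho \in (\epsilon, 2\epsilon)$ such that the numbers $h_\rho - \epsilon_\rho$ are distinct, and impose the inequalities $u_\rho \leq h_\rho - \epsilon_\rho$. The point $hv_{\rho'}$ leaves the resulting polyhedron at some $h < h_{\rho'} - \epsilon$. By \eqref{eq:support}, an inequality with $\langle u_\rho, v_{\rho'}\rangle \geq 2$ could only become active at some $h > h_{\rho'} - \epsilon$. So exactly one inequality is active at the exit point, and it takes the value $1$ on $v_{\rho'}$.

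Intersect the polyhedron with a large square. The vertices of the resulting polygon lie in the interiors of maximal cones. Resolve its normal fan by small truncations at these vertices. The edge inequalities of the smooth polygon so obtained, with primitive normals, form a transverse system.

(\ref{it:unimodular}) Take for the $u_\alpha$ all primitive normals to walls, with both signs. A linear dependence on $\langle C_p\rangle$ among the forms active at $p$ would force $(h_\alpha)$ into one of finitely many proper subspaces. Choose the $h_\alpha$ to avoid these. The annihilator of $C_p$ has a basis of wall normals. Together with the active $u_\alpha$ these are linearly independent, hence part of a basis of $\bar N$. So the system is transverse.
\end{proof}

\begin{rem}
Some hypothesis on $Z$ is needed in Theorem~\ref{thm:shapes}, because the conjecture can be vacuous. Taking $\rho$ with $h_\rho$ minimal in \eqref{eq:support} gives a non-zero integral form which is at most $1$ on all ray generators. No such form exists for a surface whose rays include $(\pm 2,\pm 1)$ and $(\pm 1,\pm 2)$. Such a surface is not the shape of any cracked polytope.
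\end{rem}

%----------------------------------------------------------------------
\section{Examples}
\label{sec:examples}
%----------------------------------------------------------------------

\begin{eg}
The polygon of \cite[Example~4.2]{Pr} is cracked with shape $\PP^2$ and has no full scaffolding with that shape, so \cite[Theorem~1.2]{Pr} does not apply to this cracking. Its slab divisors are effective divisors on $\PP^1$, so Theorem~\ref{thm:smoothing} does apply. The first polytope of \cite[Example~6.2]{Pr} has shape $\PP^1$, and its slab divisor is twice the $(-1)$-curve of $\FF_1$. Here Theorem~\ref{thm:hyperplane} recovers Petracci's result that the toric variety is not smoothable.
\end{eg}

\begin{eg}
\label{eg:F2}
Let $M = \ZZ^3$, with co-ordinates $(x,y,z)$, and let $M_U$ be the lattice of the $z$-axis. Let $\bar\Sigma$ be the fan of $\FF_2$ with ray generators $v_1 = (1,1)$, $v_2 = (0,1)$, $v_3 = (-1,1)$ and $v_4 = (0,-1)$. Set
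\[
\Delta := \big\{(x,y,z) : |x| \leq 1,\ |y| \leq 1,\ \max(|x|,y) - 1 \leq z \leq 1\big\}.
\]
This is $P^\circ$, where $P$ has vertices $(\pm1,0,0)$, $(0,\pm1,0)$, $(0,0,-1)$, $(\pm1,0,1)$ and $(0,-1,1)$. The fan $\bar\Sigma$ cuts the square $[-1,1]^2$ into two standard triangles and two smooth trapezia. On each of these $\max(|x|,y)$ is linear and at most $1$. So $\Delta$ is cracked along $\Sigma$. Its slab divisors are as follows.
\begin{itemize}
\item Over $v_2$ we have $D_\fs = 0$.
\item Over $v_1$ and $v_3$ we have $X_\fs \cong \FF_1$, and $D_\fs$ is the sum of the $(-1)$-curve and a fibre.
\item Over $v_4$ we have $X_\fs \cong \PP^1 \times \PP^1$, and $\cO(D_\fs) \cong \cO(2,0)$.
\end{itemize}
All of them are basepoint free. The polytope $P$ even has a full scaffolding. Its struts are the points $(0,1,0)$ and $(0,0,-1)$, and the copies of the triangle $\conv\{(\pm1,0),(0,-1)\}$ at heights $0$ and $1$.

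An $A_1$-triangle is a lattice triangle with edge lengths $1,1,2$ and no interior lattice points. Petracci \cite[Theorem~1.1]{Pe} proves that $X_P$ is not smoothable if two facets of a reflexive $3$-polytope $P$ are $A_1$-triangles sharing their long edge, and the linear form equal to $1$ on one of them vanishes at the remaining vertex of the other. In our example, the facets dual to the vertices $(0,0,-1)$ and $(0,-1,-1)$ of $\Delta$ are
\[
\conv\{(\pm1,0,1),(0,-1,1)\} \quad\text{and}\quad \conv\{(\pm1,0,1),(0,1,0)\}.
\]
They satisfy this condition, the linear form being the third co-ordinate. So $X_P$ is not smoothable. The corrected slab divisor detects the failure: over $v_4$ the wall relation is $v_1 + v_3 + 2v_4 = 0$, and $\cO(D'_\fs) \cong \cO(2,-2)$.

For $n > 3$ the polytope $\Delta \times [-1,1]^{n-3}$ is cracked with the same shape and has basepoint free slab divisors. Its toric variety is $X_P \times (\PP^1)^{n-3}$. As in Step~3 of the proof of Proposition~\ref{pro:counterexample}, the second projection would extend to a flat morphism on any smoothing. By generic smoothness, the fibre over a general $\kk$-point would then be a smoothing of $X_P$. So Conjecture~\ref{con:prince} fails with shape $\FF_2$ in every dimension $n \geq 3$. It holds for all shapes if $n \leq 2$, since del Pezzo surfaces with Du Val singularities have no local-to-global obstructions to deformation \cite[Proposition~3.1]{HP}.
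\end{eg}

\begin{rem}
\label{rem:fine}
If the shape is not prescribed, counterexamples are easier to find. Prince notes in \cite[\S2]{Pr2} that a reflexive $3$-polytope is cracked along the fan over a maximal triangulation of its boundary, and this fan can be chosen projective. Every slab variety is then $\PP^2$, so every slab divisor is basepoint free. Hence each non-smoothable Gorenstein toric Fano threefold contradicts Conjecture~\ref{con:prince} for some shape.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BV} W.~Barth and A.~Van de Ven, \emph{A decomposability criterion for algebraic 2-bundles on projective spaces}, Invent. Math. \textbf{25} (1974), 91--106.

\bibitem{CI} J.~A. Christophersen and N.~O. Ilten, \emph{Degenerations to unobstructed Fano Stanley--Reisner schemes}, arXiv:1102.4521.

\bibitem{CKP} T.~Coates, A.~Kasprzyk and T.~Prince, \emph{Laurent inversion}, arXiv:1707.05842.

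\bibitem{CHP} A.~Corti, P.~Hacking and A.~Petracci, \emph{Smoothing Gorenstein toric Fano 3-folds}, arXiv:2412.06500.

\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem{FFR} S.~Felten, M.~Filip and H.~Ruddat, \emph{Smoothing toroidal crossing spaces}, arXiv:1908.11235.

\bibitem{Fr} R.~Friedman, \emph{Global smoothings of varieties with normal crossings}, Ann. of Math. \textbf{118} (1983), 75--114.

\bibitem{HP} P.~Hacking and Yu.~Prokhorov, \emph{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. \textbf{146} (2010), 169--192.

\bibitem{Pe} A.~Petracci, \emph{Some examples of non-smoothable Gorenstein Fano toric threefolds}, arXiv:1804.07960.

\bibitem{Pr} T.~Prince, \emph{Cracked polytopes and Fano toric complete intersections}, arXiv:1808.04590.

\bibitem{Pr2} T.~Prince, \emph{From cracked polytopes to Fano threefolds}, arXiv:1904.01077.

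\bibitem{Rim} D.~S. Rim, \emph{Equivariant $G$-structure on versal deformations}, Trans. Amer. Math. Soc. \textbf{257} (1980), 217--226.

\bibitem{Se} E.~Sernesi, \emph{Deformations of algebraic schemes}, Grundlehren der Mathematischen Wissenschaften 334, Springer, 2006.

\bibitem{Tz1} N.~Tziolas, \emph{Smoothings of schemes with nonisolated singularities}, Michigan Math. J. \textbf{59} (2010), 25--84.

\bibitem{Tz2} N.~Tziolas, \emph{Smoothings of Fano varieties with normal crossing singularities}, arXiv:1005.0531.

\end{thebibliography}
\end{document}
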